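# Minimal non-σ-scattered linear orders from square and cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every uncountable cardinal $\lambda$, we prove that $\square(\lambda^+)$ and $2^\lambda=\lambda^+$ yield $2^{\lambda^+}$ pairwise non-embeddable minimal non-σ-scattered linear orders of size $\lambda^+$. If $\lambda$ is a successor cardinal and $\square_\lambda$ holds, the orders can be taken to be Countryman. At an arbitrary regular uncountable $\kappa$, we weaken Shalev's hypothesis $\mathrm P(\kappa,2,\sqsubseteq,\kappa)$ to $\mathrm P(\kappa,2,\sqsubseteq,1)$. It follows that GCH together with the nonexistence of a minimal non-σ-scattered order of size $\aleph_2$ is equiconsistent with a weakly compact cardinal.

## 1. Introduction

A linear order is *scattered* if it contains no copy of $\mathbb Q$, and *σ-scattered* if it is a countable union of scattered suborders. A non-σ-scattered order is *minimal* if it embeds into each of its non-σ-scattered suborders. An order of size $\lambda^+$ is *$\lambda^+$-Countryman* if its square is a union of $\lambda$ chains. Call two orders of size $\kappa$ *far* if no $\kappa$-sized suborder of one embeds into the other or into its reverse.

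Throughout, $\kappa$ is regular and uncountable. For a set of ordinals $C$, let $\operatorname{acc}(C)=\{\beta\in C:\sup(C\cap\beta)=\beta>0\}$ and $\operatorname{nacc}(C)=C\setminus\operatorname{acc}(C)$. A *coherent sequence* is a sequence $\langle C_\alpha:0<\alpha<\kappa\rangle$ such that:

- $C_{\beta+1}=\{0,\beta\}$;
- for limit $\alpha$, $C_\alpha$ is a club in $\alpha$ containing $0$;
- $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\operatorname{acc}(C_\alpha)$.

It witnesses $\square(\kappa)$ if it has no *thread*, that is, no club $E\subseteq\kappa$ with $E\cap\beta=C_\beta$ for all $\beta\in\operatorname{acc}(E)$. It witnesses $\square_\lambda$ if $\kappa=\lambda^+$ and every $C_\alpha$ has order type at most $\lambda$. A *gap* of $C_\alpha$ is a pair $(\gamma,\delta)$ of consecutive elements. A limit ordinal $\alpha$ *hits* $B$ if $\sup(\operatorname{nacc}(C_\alpha)\cap B)=\alpha$.

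We consider two instances of the Brodsky–Rinot proxy principle [1]. Each asserts $\diamondsuit(\kappa)$ and the existence of a coherent sequence with a hitting property.

- $\mathrm P(\kappa,2,\sqsubseteq,1)$: every cofinal $B\subseteq\kappa$ is hit by stationarily many $\alpha$.
- $\mathrm P(\kappa,2,\sqsubseteq,\kappa)$: given cofinal sets $B_i$ ($i<\kappa$), stationarily many $\alpha$ hit $B_i$ for all $i<\alpha$ simultaneously.

### Previous results

Cummings, Eisworth and Moore [4] constructed a minimal non-σ-scattered $\lambda^+$-Countryman line from square with built-in diamond. The best general result I know of is Shalev's [12]. He showed that $\mathrm P(\kappa,2,\sqsubseteq,\kappa)$ yields $2^\kappa$ pairwise non-embeddable minimal non-σ-scattered orders of size $\kappa$. These are Countryman if the order types of the $C_\alpha$ are bounded below $\kappa$.

For *singular* $\lambda$, Shalev's hypothesis at $\lambda^+$ follows from $\square_\lambda+2^\lambda=\lambda^+$, with bounded order types [1]. For singular strong limit $\lambda$, it follows from $\square(\lambda^+)+2^\lambda=\lambda^+$ [2]. At successors of regular cardinals it holds in $L$ and can be forced; see the survey [3]. To my knowledge it is not known to follow, at $\aleph_2$, even from $\mathrm{GCH}+\square_{\omega_1}$.

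### New results

**Theorem A.** If $\mathrm P(\kappa,2,\sqsubseteq,1)$ holds, there are $2^\kappa$ pairwise far minimal non-σ-scattered linear orders of size $\kappa$.

**Theorem B.** The same conclusion holds whenever $\lambda$ is uncountable, $\kappa=\lambda^+=2^\lambda$, and $\square(\kappa)$ holds.

**Theorem C.** If $\lambda$ is an infinite successor cardinal, $2^\lambda=\lambda^+$, and $\square_\lambda$ holds, there are $2^{\lambda^+}$ pairwise far minimal non-σ-scattered $\lambda^+$-Countryman lines.

**Theorem D.** Under GCH, the conclusion of Theorem A holds at every successor cardinal $\kappa>\aleph_1$ that is not weakly compact in $L$. The statement "GCH holds and there is no minimal non-σ-scattered order of size $\aleph_2$" is equiconsistent with a weakly compact cardinal.

With the known singular case, Theorem C gives minimal Countryman lines from $\square_\lambda+2^\lambda=\lambda^+$ for every uncountable $\lambda$ that is not weakly inaccessible. I do not improve the Countryman clause of [12] for weakly inaccessible $\lambda$, and I do not construct a model separating the two proxy principles.

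Frozen cones, and their use in proving minimality, come from [4]. The construction in [12] uses a separate guess for each modification of a new branch, which is why it hits many sets at once. Here we first prove that the subtrees containing no frozen cone are closed under unions of size less than $\kappa$. After that, one guess handles all modifications.

### A form of diamond

Under $\diamondsuit(\kappa)$ we have $|H_\kappa|=\kappa$. Transferring a diamond sequence along a bijection gives sets $\Omega_\delta$ ($\delta<\kappa$) with the following property:

> If $\langle Z_\delta:\delta<\kappa\rangle$ is a continuous increasing sequence of subsets of $H_\kappa$, each of size less than $\kappa$, then $\Omega_\delta=Z_\delta$ for stationarily many $\delta$.

We fix these sets whenever $\diamondsuit(\kappa)$ holds. The "least" node with a given property refers to a fixed well-ordering of $H_\kappa$.

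## 2. From one tree to $2^\kappa$ minimal orders

### Shift trees

Write $|t|$ for the length of a sequence $t$, and $T_\alpha$ for the set of nodes of length $\alpha$ in a tree of sequences $T$. The *alphabet* at position $\xi$ is
$$\Lambda_\xi=(T_{\le\xi})^{<\omega}\times\omega\times\omega .$$
The *depth* of a letter $(\bar y,n,k)$ is $k$. Put $\sigma(\bar y,n,k)=(\bar y,n,k+1)$, and let $\sigma$ act coordinatewise on sequences. The letter $z=(\emptyset,1,0)$ has depth $0$ and belongs to every alphabet. For $|s|\le|t|$ and $k<\omega$, put
$$s*_kt=s^\frown\sigma^k\bigl(t\restriction[|s|,|t|)\bigr).$$

A *shift tree* is a tree $T=\bigcup_{\alpha<\kappa}T_\alpha$ built recursively as follows.

- $T_0=\{\emptyset\}$ and $T_{\xi+1}=\{t^\frown a:t\in T_\xi,\ a\in\Lambda_\xi\}$.
- At a limit $\alpha$, choose a nonempty set $\Gamma_\alpha$ of at most $|\alpha|$ sequences of length $\alpha$ whose proper initial segments lie in $T_{<\alpha}$. Put $T_\alpha=\{s*_kb:s\in T_{<\alpha},\ k<\omega,\ b\in\Gamma_\alpha\}$.

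By induction, $T_{\le\alpha}$ is a subset of $H_\kappa$ of size at most $|\alpha|+\aleph_0$, and it is closed under initial segments and the operations $*_k$. For the limit step, note that if $t=u*_lb$ and $\varepsilon=\max(|s|,|u|)<\alpha$, then $s*_kt=(s*_k(t\restriction\varepsilon))*_{k+l}b$.

A *segment at $\xi$* is a function $t\restriction[\xi,|t|)$ with $t\in T$ and $|t|\ge\xi$. The *frozen cone* $K(s,k)$ consists of the nodes $s^\frown\sigma^kw$, where $w$ is a segment at $|s|$. We call these nodes *$k$-extensions* of $s$. They exist at every level above $|s|$, and $K(u,k)\subseteq K(s,k)$ whenever $u\in K(s,k)$.

A subset of $T$ is *thin* if it is downward closed and contains no frozen cone. For an infinite regular $\mu<\kappa$, a *$\mu$-rank* is a function $r:T\to\mu$ such that $\{t:r(t)\le i\}$ is thin for all $i<\mu$. Thus a rank is weakly increasing, and for each $k$ every node has a $k$-extension of greater rank.

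**Lemma 2.1.** Let $\nu\le\kappa$ be an infinite cardinal. If there is no $\mu$-rank for any regular $\mu<\nu$, then every union of fewer than $\nu$ thin sets is thin.

*Proof.* Suppose $S_0,S_1$ are thin and cover $K(s,k)$. Choose $u\in K(s,k)\setminus S_0$. Then $K(u,k)\subseteq S_1$, a contradiction. So finite unions of thin sets are thin.

Next, if $S$ is thin, then so is
$$S^{s,k}=\{t:|t|\le|s|\text{ or }s*_kt\in S\}.\tag{1}$$
Indeed, this set is downward closed. If it contained $K(u,l)$, we could assume $|u|>|s|$, and then $K(s*_ku,k+l)\subseteq S$.

Suppose the lemma fails, and let $\mu<\nu$ be the least number of thin sets whose union is not thin. Then $\mu$ is infinite and regular, and some $K(s,k)$ is covered by an increasing sequence of thin sets $S_i$ ($i<\mu$). Now $r(t)=\min\{i:t\in S_i^{s,k}\}$ is a $\mu$-rank. ∎

We shall construct shift trees with three properties.

**(Rank)** There is no $\mu$-rank for any infinite regular $\mu<\kappa$.

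**(Hit)** Given a segment $w_\xi$ at $\xi$ for each $\xi<\kappa$, there is $\alpha<\kappa$ with the following property. For all $t_0,t_1\in T_\alpha$ there are $\xi<\alpha$ and $k_0,k_1<\omega$ such that $(t_i\restriction\xi)^\frown\sigma^{k_i}w_\xi\subseteq t_i$ for $i=0,1$.

**(Pred)** For each $\alpha<\kappa$ there is a *predictor* for $T_{\le\alpha}$. This is a function $\varphi$ on $T_{<\alpha}$, with $\varphi(s)\in\Lambda_{|s|}$, such that every $t\in T_{\le\alpha}$ has only finitely many errors. An *error* of $t$ is a $\xi<|t|$ with $t(\xi)\ne\varphi(t\restriction\xi)$.

**Lemma 2.2.** Assume (Rank) and (Hit). Let $S\subseteq\bigcup_\alpha(T_\alpha\times T_\alpha)$ be closed under simultaneous restriction and meet every level. Then there are $\gamma<\kappa$, $s_0,s_1\in T_\gamma$ and $k_0,k_1<\omega$ such that
$$(s_0{}^\frown\sigma^{k_0}w,\ s_1{}^\frown\sigma^{k_1}w)\in S\quad\text{for every segment $w$ at }\gamma.$$

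*Proof.* Suppose not, and fix $\xi<\kappa$. For $s_0,s_1\in T_\xi$ and $k_0,k_1<\omega$, the set
$$\{t:|t|\le\xi\text{ or }(s_0*_{k_0}t,\ s_1*_{k_1}t)\in S\}$$
is thin, by the argument given for (1). There are fewer than $\kappa$ such sets, so by Lemma 2.1 some $t$ lies in none of them. Put $w_\xi=t\restriction[\xi,|t|)$.

Let $\alpha$ be given by (Hit) for these segments. Every pair in $T_\alpha\times T_\alpha$ has a restriction outside $S$. So $S$ misses level $\alpha$, a contradiction. ∎

### The orders

For $A\subseteq\kappa$, define orders $<_A$ on nodes and letters by simultaneous recursion. Nodes are ordered lexicographically, with proper initial segments first. Letters $(\bar y,n,k)\in\Lambda_\xi$ are compared:

1. first by $\bar y$, lexicographically, using $<_A$ on $T_{\le\xi}$;
2. then by $n$, in the usual order if $\xi\in A$ and in the reverse order otherwise;
3. finally by $k$, in the usual order.

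Note that $\sigma$ preserves the order of letters.

**Lemma 2.3.** If (Pred) holds, then $(T_{\le\alpha},<_A)$ is σ-scattered for every $\alpha<\kappa$.

*Proof.* Scattered orders are closed under finite unions and under sums indexed by scattered orders. We argue by induction on $\alpha$.

For $\xi<\alpha$, the alphabet $\Lambda_\xi$ is a countable union of finite lexicographic powers of $T_{\le\xi}$. By the induction hypothesis it is therefore an increasing union of scattered sets $\Lambda_{\xi,j}$ ($j<\omega$).

Fix a predictor $\varphi$ and $j<\omega$. Let $Y_m(s)$ consist of those $t\in T_{\le\alpha}$ extending $s$ that have at most $m$ errors $\xi\ge|s|$, with $t(\xi)\in\Lambda_{\xi,j}$ at each such error. We show by induction on $m$ that every $Y_m(s)$ is scattered.

The set $Y_0(s)$ is a chain of the tree, so it is well-ordered. The rest of $Y_{m+1}(s)$ is the union of the sets $Y_m(u^\frown a)$ with $u\in Y_0(s)\cap T_{<\alpha}$ and $a\in\Lambda_{|u|,j}\setminus\{\varphi(u)\}$. For fixed $u$, the sets with $a<_A\varphi(u)$ form a scattered sum of scattered orders. As $u$ varies, these sums are arranged in a well-ordered sequence. The sets with $a>_A\varphi(u)$ similarly give a reverse well-ordered sum. So $Y_{m+1}(s)$ is scattered.

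As $m$ and $j$ vary, the sets $Y_m(\emptyset)$ cover $T_{\le\alpha}$. ∎

Put
$$X=\{\sigma(t)^\frown z:t\in T\},\qquad L_A=(X,<_A).$$
The last letter of a member of $X$ is its only letter of depth $0$. Hence $X$ is an antichain of size $\kappa$.

**Proposition 2.4.** Assume (Rank), (Hit) and (Pred). Then every $L_A$ is a minimal non-σ-scattered order. If $A\mathbin\triangle B$ is cofinal in $\kappa$, then $L_A$ and $L_B$ are far. In particular, there are $2^\kappa$ pairwise far orders $L_A$.

*Proof.* If $Y\subseteq X$ has size $\kappa$ and $f:Y\to X$ is injective, then Lemma 2.2 applies to
$$S_f=\{(y\restriction\xi,\ f(y)\restriction\xi):y\in Y,\ \xi\le\min(|y|,|f(y)|)\}.$$

*Minimality.* Let $Y\subseteq X$ have size $\kappa$. Taking $f$ to be the identity, we find a frozen cone $K(s,k)$ inside the downward closure of $Y$. Let $\gamma=|s|$. For $t\in X$, define a segment $w(t)$ at $\gamma$ as follows.

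- If $|t|\le\gamma$, then $w(t)$ is the single letter $(\langle t\rangle,0,0)$.
- If $|t|>\gamma$ and $t(\gamma)=(\bar y,n,l)$, then $w(t)$ is $t\restriction[\gamma,|t|)$ with its first letter replaced by $(\langle t\restriction\gamma\rangle^\frown\bar y,n,l)$.

Suppose $t<_At'$ in $X$. Whether their first difference lies below, at, or above $\gamma$, the nodes $s^\frown\sigma^kw(t)$ and $s^\frown\sigma^kw(t')$ are incomparable and ordered in the same way. Sending $t$ to any member of $Y$ extending $s^\frown\sigma^kw(t)$ therefore embeds $L_A$ into $Y$.

The nodes $u^\frown z$, where $u$ is a finite word in the letters $(\emptyset,0,1)$ and $(\emptyset,2,1)$, form a copy of $\mathbb Q$ in $L_A$, because $z$ always lies between these two letters. So no $\kappa$-sized subset of $L_A$ is scattered, and $L_A$ is not σ-scattered. Subsets of size less than $\kappa$ are σ-scattered by Lemma 2.3. This proves minimality.

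*Farness.* Suppose $|Y|=\kappa$ and $f:(Y,<_A)\to(X,<_B)$ is strictly monotone. Apply Lemma 2.2 to $S_f$ to obtain $\gamma,s_i,k_i$. Take $\xi\ge\gamma$, $t\in T_\xi$ and distinct $a,a'\in\Lambda_\xi$. There is $y\in Y$ with
$$y\supseteq s_0*_{k_0}(t^\frown a),\qquad f(y)\supseteq s_1*_{k_1}(t^\frown a),$$
and there is a corresponding $y'$ for $a'$. Thus $y<_Ay'$ iff $a<_Aa'$, and $f(y)<_Bf(y')$ iff $a<_Ba'$.

The letters $(\emptyset,0,0)$ and $(\emptyset,0,1)$ show that $f$ is increasing. The letters $(\emptyset,0,0)$ and $(\emptyset,1,0)$ then show that $\xi\in A$ iff $\xi\in B$. Hence $A\mathbin\triangle B\subseteq\gamma$.

Finally, partition $\kappa$ into $\kappa$ cofinal pieces, and let $A$ range over the unions of pieces. ∎

## 3. Proof of Theorem A

Fix a coherent sequence witnessing $\mathrm P(\kappa,2,\sqsubseteq,1)$.

### The construction

Once $T_{<\delta}$ has been built, call $\delta$ *valid* if it is a limit ordinal and $\Omega_\delta$ is a function from $T_{<\delta}$ to $T_{<\delta}$ with $y\subseteq\Omega_\delta(y)$ for all $y$. For $\delta\in\operatorname{nacc}(C_\alpha)$, write
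$$\operatorname{otp}\{\varepsilon\in\operatorname{nacc}(C_\alpha)\cap\delta:\varepsilon\text{ is valid and }\Omega_\varepsilon\subseteq\Omega_\delta\}=\omega\cdot\eta+m(\alpha,\delta),$$
where $m(\alpha,\delta)<\omega$. This number depends only on $C_\alpha\cap(\delta+1)$.

By recursion on $\alpha$, we define the tree together with *runs* $R(x,n,\alpha)\in T_\alpha$ extending $x$, for $x\in T_{\le\alpha}$ and $n<\omega$. At a limit $\alpha$ we put
$$\Gamma_\alpha=\{R(x,n,\alpha):x\in T_{<\alpha},\ n<\omega\}.$$

If $|x|=\alpha$, the run is $x$. Otherwise we build $t=R(x,n,\alpha)$ along $C=\{|x|\}\cup(C_\alpha\setminus|x|)$, starting with $x$. Suppose $\gamma\in C$ and $y=t\restriction\gamma\in T_\gamma$ is known. Put
$$t(\gamma)=(\langle y\rangle,n,0),\qquad y^+=t\restriction(\gamma+1).$$
If $\gamma+1=\alpha$, we are done. Otherwise let $\delta$ be the next point of $C$, and let $m=m(\alpha,\delta)$.

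- If $n>m$, put $t\restriction\delta=R(y^+,n-m-1,\delta)$.
- If $n\le m$ and $\delta$ is valid, let $t\restriction\delta$ be the least extension of $\Omega_\delta(y^+)$ in $T_\delta$.
- Otherwise, let $t\restriction\delta$ be the least extension of $y^+$ in $T_\delta$.

At $\beta\in\operatorname{acc}(C)$, take the union. By coherence,
$$R(x,n,\alpha)\restriction\beta=R(x,n,\beta)\in T_\beta.\tag{2}$$
So the recursion continues and defines a shift tree. The definition also gives
$$t=R(t\restriction\gamma,n,\alpha)\quad\text{whenever }t=R(x,n,\alpha)\text{ and }\gamma\in C_\alpha\setminus|x|.\tag{3}$$

**Lemma 3.1.** For every limit $\beta\le\alpha$ there is $n(\beta,\alpha)<\omega$ with the following property. For every $x\in T_{<\beta}$ there is $y\in T_{<\beta}$ such that
$$R(x,n(\beta,\alpha),\alpha)\restriction\beta=R(y,0,\beta).$$

*Proof.* We use induction on $\alpha$. If $\beta=\alpha$ or $\beta\in\operatorname{acc}(C_\alpha)$, take $n(\beta,\alpha)=0$.

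Otherwise $C_\alpha$ has a gap $(\gamma,\delta)$ with $\gamma<\beta\le\delta$. Put $n(\beta,\alpha)=m(\alpha,\delta)+1+n(\beta,\delta)$. The restriction of the run to $\delta$ is then $R(y^+,n(\beta,\delta),\delta)$, where $|y^+|=\max(\gamma,|x|)+1<\beta$. Apply the induction hypothesis. ∎

Let $g:T\to T$ satisfy $y\subseteq g(y)$ for all $y$. The set $G_g$ of valid $\delta$ with $\Omega_\delta\subseteq g$ is stationary. Hence so is the set $H_g$ of ordinals that hit $G_g$.

**Lemma 3.2.** Let $\alpha\in H_g$ and $n<\omega$. There are cofinally many $\gamma\in C_\alpha$ such that every run $t=R(x,n',\alpha)$ with $|x|\le\gamma$ and $n'\le n$ extends $g(t\restriction(\gamma+1))$.

*Proof.* Let $E=\operatorname{nacc}(C_\alpha)\cap G_g$. For $\delta\in E$, the set counted in the definition of $m(\alpha,\delta)$ is exactly $E\cap\delta$. Since $E$ is cofinal in $\alpha$, its order type is a limit ordinal. So cofinally many $\delta\in E$ have $m(\alpha,\delta)\ge n$. Their predecessors in $C_\alpha$ are as required. ∎

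### Verification of (Rank)

Suppose $r$ is a $\mu$-rank. Choose $g(y)\supseteq y$ with $r(g(y))>r(y)$. By Lemma 3.2, if $\beta\in H_g$ and $y\in T_{<\beta}$, the rank increases cofinally often along $R(y,0,\beta)$. In particular, this node has infinite rank, so $\mu>\omega$.

Choose $\alpha<\kappa$ with $|H_g\cap\alpha|\ge\mu$. There are $n<\omega$ and $H\subseteq H_g\cap\alpha$ of size $\mu$ such that $n(\beta,\alpha)=n$ for all $\beta\in H$. Let $t=R(\emptyset,n,\alpha)$. By Lemma 3.1, the map $\beta\mapsto r(t\restriction\beta)$ is strictly increasing on $H$. Its values are at most $r(t)<\mu$, a contradiction.

### Verification of (Hit)

Given the segments $w_\xi$, put $g(y)=y^\frown w_{|y|}$ and take $\alpha\in H_g$. Let $t_i=s_i*_{k_i}R(x_i,n_i,\alpha)$, for $i=0,1$, be nodes of $T_\alpha$. Apply Lemma 3.2 with $n=\max(n_0,n_1)$, choosing $\gamma$ above all the $|s_i|$ and $|x_i|$. Both runs contain $w_{\gamma+1}$, so $t_i$ contains $\sigma^{k_i}w_{\gamma+1}$ for $i=0,1$.

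### Verification of (Pred)

We construct predictors $\varphi_\alpha$ by induction. At a successor stage, extend the previous predictor arbitrarily. Now let $\alpha$ be a limit.

Say that $s\in T_{\le\alpha}$ is *on course from* $\gamma\in C_\alpha\cap|s|$ if $s(\gamma)=(\langle y\rangle,n,k)$ for some $y\in T_\gamma$, and $s$ agrees with $\sigma^kR(y,n,\alpha)$ on $[\gamma,|s|)$. By (3), $s$ is then on course from every later point of $C_\alpha\cap|s|$, with the same sequence $\sigma^kR(y,n,\alpha)$.

Let $s\in T_{<\alpha}$. If $s$ is on course from some point, let $\varphi_\alpha(s)$ be the value of that sequence at $|s|$. Otherwise put $\varphi_\alpha(s)=\varphi_\delta(s)$, where $\delta=\min(C_\alpha\setminus(|s|+1))$.

Suppose some $t\in T_{\le\alpha}$ has infinitely many errors. Restricting $t$, we may assume that they are cofinal in the limit ordinal $\beta=|t|$.

If $\beta\in\operatorname{acc}(C_\alpha)\cup\{\alpha\}$, write $t=s*_kR(x,n,\beta)$. By (2) and (3), $t$ is on course from every $\gamma\in C_\beta$ above $|s|$ and $|x|$. It has no errors above such a $\gamma$, a contradiction.

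Otherwise there is a gap $(\gamma,\delta)$ of $C_\alpha$ with $\gamma<\beta\le\delta$. If $t$ is on course from $\gamma$, it again has no errors above $\gamma$. If it is not, then for all sufficiently large $\xi<\beta$, the node $t\restriction\xi$ is not on course from any point. For these $\xi$ we have $\varphi_\alpha(t\restriction\xi)=\varphi_\delta(t\restriction\xi)$. So $t$ has infinitely many $\varphi_\delta$-errors, a contradiction.

Theorem A now follows from Proposition 2.4. ∎

## 4. Proof of Theorem B

Shelah [13] proved that $2^\lambda=\lambda^+$ implies $\diamondsuit(\lambda^+)$ for every uncountable $\lambda$. It remains to obtain the hitting property. Rinot obtained it from $\square_\lambda$ [9], and from $\square(\lambda^+)$ under additional arithmetic assumptions such as GCH [10, 11]. The next proof needs no additional assumption.

Its successive attempts are modelled on [13]. Guessing the first candidate not yet refuted is Gold's method of identification by enumeration [5]; compare [6].

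**Proposition 4.1.** Let $\aleph_0\le\theta<\lambda$ be cardinals and $\kappa=\lambda^+=2^\lambda$. Let $\vec C$ witness $\square(\kappa)$. By adding at most one point to each gap, one can obtain a coherent sequence $\vec C'$ such that for every cofinal $B\subseteq\kappa$,
$$|\operatorname{nacc}(C'_\alpha)\cap B|\ge\theta\quad\text{for some }\alpha.\tag{4}$$
This sequence witnesses $\mathrm P(\kappa,2,\sqsubseteq,1)$. If $\vec C$ witnesses $\square_\lambda$, so does $\vec C'$.

*Proof.* Enumerate the functions from $\lambda$ to $\kappa$ as $\langle x_i:i<\kappa\rangle$. Fix surjections $\pi_\delta:\lambda\to\delta$ for $0<\delta<\kappa$. Suppose that no sequence of the required form satisfies (4). We recursively define coherent sequences $\vec C^\xi$ and cofinal sets $B_\xi$ for $\xi<\lambda$. Write $h_\xi(\gamma)=\min(B_\xi\setminus(\gamma+1))$.

At stage $\xi$, for $\gamma<\delta<\kappa$, let $j_\xi(\gamma,\delta)$ be the least $j<\lambda$, if there is one, such that
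$$x_{\pi_\delta(j)}(\zeta)=h_\zeta(\gamma)\quad\text{for all }\zeta<\xi.$$
For this $j$, put $q_\xi(\gamma,\delta)=x_{\pi_\delta(j)}(\xi)$.

For limit $\alpha$, form $C^\xi_\alpha$ by inserting $q_\xi(\gamma,\delta)$ into each gap $(\gamma,\delta)$ of $C_\alpha$ for which it is defined and lies strictly between $\gamma$ and $\delta$. Accumulation points and order types are unchanged, and the inserted point depends only on the gap. So $\vec C^\xi$ is coherent. Let $B_\xi$ be a counterexample to (4) for $\vec C^\xi$.

After the recursion, choose $i(\gamma)$ with $x_{i(\gamma)}=\langle h_\xi(\gamma):\xi<\lambda\rangle$. Let $D$ be a club of ordinals closed under $i$ and all the $h_\xi$. Put $\nu=\lambda$ if $\lambda$ is regular, and $\nu=\max(\theta,\operatorname{cf}\lambda)^+$ otherwise.

We claim that $(D\cap\alpha)\setminus C_\alpha$ is cofinal in $\alpha$ for some $\alpha$ of cofinality $\nu$. Otherwise Fodor's lemma gives $\varepsilon$ such that $D\cap[\varepsilon,\alpha)\subseteq C_\alpha$ for cofinally many $\alpha$. Any two points $\beta<\beta'$ of $\operatorname{acc}(D\setminus\varepsilon)$ then lie in a common $\operatorname{acc}(C_\alpha)$, so $C_\beta=C_{\beta'}\cap\beta$. The union of these clubs is a thread, a contradiction.

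Fix such an $\alpha$. At least $\nu$ gaps $(\gamma,\delta)$ of $C_\alpha$ have a point of $D$ strictly inside. For each such gap, all the $h_\xi(\gamma)$ lie below $\delta$, and $i(\gamma)=\pi_\delta(j^*)$ for some $j^*<\lambda$. Hence $j_\xi(\gamma,\delta)$ is always defined and is at most $j^*$.

Call $\xi$ *wrong* for the gap if $q_\xi(\gamma,\delta)\ne h_\xi(\gamma)$. A candidate used at a wrong stage is never used again. So the wrong stages inject into $j^*+1$.

By the choice of $\nu$, we can select $\theta$ of these gaps whose ordinals $j^*$ are bounded below $\lambda$. Fewer than $\lambda$ stages are wrong for at least one selected gap. For any other stage $\xi$, each selected gap contributes a point to $\operatorname{nacc}(C^\xi_\alpha)\cap B_\xi$. This contradicts the choice of $B_\xi$, and proves that $\vec C'$ exists.

Finally, let $B$ be cofinal and $E$ a club. Thin out $B$ so that a point of $E$ lies between any two of its elements, and take $\alpha$ as in (4). The supremum of the first $\omega$ points of $\operatorname{nacc}(C'_\alpha)\cap B$ lies in $E$. By coherence, it hits $B$. ∎

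Theorem B follows from Proposition 4.1, with $\theta=\aleph_0$, and Theorem A.

## 5. Proof of Theorem C

Let $\lambda=\theta^+$ and $\kappa=\lambda^+=2^\lambda$. By Proposition 4.1, fix a $\square_\lambda$-sequence $\vec C$ satisfying (4). We build $\theta$ shift trees, each with a single generator at each limit level. We then show that at least one of them satisfies (Rank).

We use Todorčević's function $\rho$, with values in $\lambda$. It is defined by $\rho(\xi,\xi)=0$ and, for $\xi<\beta$,
$$\rho(\xi,\beta)=\sup\bigl(\{\operatorname{otp}(C_\beta\cap\xi),\ \rho(\xi,\min(C_\beta\setminus\xi))\}\cup\{\rho(\eta,\xi):\eta\in C_\beta\cap\xi\}\bigr).$$
In this formula only, $C_{\delta+1}$ is read as $\{\delta\}$. We need two standard facts [15, §9.1].

- For $i<\lambda$, the set $W(\delta,i)=\{\xi\le\delta:\rho(\xi,\delta)\le i\}$ has size at most $\theta$.
- *Subadditivity:* for $\xi\le\eta\le\beta$,
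$$\rho(\xi,\beta)\le\max(\rho(\xi,\eta),\rho(\eta,\beta)),\qquad \rho(\xi,\eta)\le\max(\rho(\xi,\beta),\rho(\eta,\beta)).$$

If $e=C_\beta\cap(\delta+1)$ with $0<\delta\in C_\beta$, put
$$\nu(e)=\sup\bigl(\{\operatorname{otp}(e\cap\delta)\}\cup\{\rho(\eta,\delta):\eta\in e\cap\delta\}\bigr).$$
Then $\rho(\delta,\beta)\le\nu(e)<\lambda$. If $(\gamma,\delta)$ is a gap of $C_\beta$, we call $e$ a *step* with gap $(\gamma,\delta)$.

### 5.1. The trees

Fix $p\in\omega\times\theta$. Suppose that each step $e$, with gap $(\gamma,\delta)$, has been assigned parameters $i_e<\lambda$ and $\varepsilon_e,c_e\le\delta$. They will be specified in §5.3. We build a shift tree $T=T^p$ and nodes $b_\beta=b^p_\beta\in T_\beta$ for $\beta>0$, with $\Gamma_\beta=\{b_\beta\}$ at limits.

To *apply $(\Omega_c,i)$* to a node $y$ means the following. If $\Omega_c$ is a function defined at $(p,y,i)$, and its value is a $1$-extension of $y$ in $T_{<c}$, replace $y$ by that value. Otherwise leave $y$ unchanged.

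Define $b_\beta$ along $C_\beta$, putting $b_\beta(\gamma)=z$ for each $\gamma\in C_\beta$. At a step $e$ with gap $(\gamma,\delta)$, start with $y=b_\beta\restriction(\gamma+1)$ and proceed as follows.

1. If $\gamma\le\varepsilon_e$ and $\varepsilon_e+1<c_e$, pass to the least $1$-extension of length $\varepsilon_e+1$, and then apply $(\Omega_{c_e},i_e)$.
2. Apply $(\Omega_\delta,0)$.
3. Let $b_\beta\restriction\delta$ be the least $1$-extension of the result in $T_\delta$.

The node $b_\beta\restriction\delta$ depends only on $e$. At $\gamma\in\operatorname{acc}(C_\beta)$, the union is $b_\gamma$ by coherence. So the construction is legitimate.

### 5.2. Properties independent of the parameters

**Lemma 5.1.** The tree $T$ satisfies (Hit) and has no $\mu$-rank for regular $\mu\le\theta$.

*Proof.* Suppose $g(p,y,0)$ is a $1$-extension of $y$ for each $y\in T$. There are stationarily many limit $\delta$ such that $\Omega_\delta$ is the restriction of $g$ to nodes of length less than $\delta$, and takes values in $T_{<\delta}$. In any gap ending at such a $\delta$, clause 2 applies $g$.

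For (Hit), take $g(p,y,0)=y^\frown\sigma w_{|y|}$, and let $\alpha$ hit this stationary set. Then $b_\alpha$ contains $\sigma w_\xi$ for cofinally many $\xi<\alpha$. Every node of $T_\alpha$ agrees with some $\sigma^kb_\alpha$ on a tail, so (Hit) follows.

Given a $\mu$-rank $r$ with $\mu\le\theta$, choose $g$ to increase $r$ strictly. By (4), some $b_\alpha$ has initial segments of $\theta$ different ranks. This is impossible, since $r(b_\alpha)<\theta$. ∎

Define the *offset* $o(u)$ of a node as follows. Let $o(\emptyset)=0$. If $u$ has a last letter, $o(u)$ is its depth. If $|u|$ is a limit, $o(u)$ is the unique $k$ such that $u$ agrees with $\sigma^kb_{|u|}$ on a tail.

Allowing negative depths, put
$$\partial t(\xi)=\sigma^{-o(t\restriction\xi)}t(\xi),\qquad D(s,t)=\{\xi<\min(|s|,|t|):\partial s(\xi)\ne\partial t(\xi)\}.$$
The sequence $\partial t$ determines $t$. There are at most $\lambda$ possible values of $\partial t(\xi)$, so fix an injection $\operatorname{idx}_\xi$ from them into $\lambda$. We record two facts.

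**(D1)** *The set $D(s,t)$ is finite.* For every limit $\beta\le\min(|s|,|t|)$, we have $s=\sigma^kt$ on some interval $[\varepsilon,\beta)$, with $k\in\mathbb Z$. The offsets then differ by $k$ throughout $(\varepsilon,\beta)$, so $D(s,t)$ misses this interval. Thus $D(s,t)$ has no limit point.

**(D2)** *If $c\le\min(|s|,|t|)$ and $D(s,t)$ misses $[\varepsilon,c)$, then $s=\sigma^kt$ on $[\varepsilon,c)$ for some $k\in\mathbb Z$.* Take $k=o(s\restriction\varepsilon)-o(t\restriction\varepsilon)$. By induction on $\xi\in[\varepsilon,c)$, the offsets at $\xi$ differ by $k$ and $s(\xi)=\sigma^kt(\xi)$.

The Countryman argument below adapts Todorčević's [14]; see also [4].

**Lemma 5.2.** The tree $T$ satisfies (Pred), and every $L_A$ is $\lambda^+$-Countryman.

*Proof.* Put $\varphi(s)=\sigma^{o(s)}\partial b_\alpha(|s|)$ if this has nonnegative depth, and $\varphi(s)=z$ otherwise. The errors of $t\in T_{\le\alpha}$ lie in $D(t,b_\alpha)$. This proves (Pred).

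Next we find ordinals $\tau_j<\kappa$ such that, in every node, the positions of depth less than $j$ have order type at most $\tau_j$. Take $\tau_0=0$. Inside each gap of $C_\beta$, the node $b_\beta$ has the form $\sigma w$ for a segment $w$. So its positions of depth at most $j$ have order type at most $(1+\tau_j)\cdot\lambda$. Every node is a finite concatenation of single letters and pieces $\sigma^k(b_\beta\restriction[\xi,\beta))$ with $k\ge0$. Hence $\tau_{j+1}=(1+\tau_j)\cdot\lambda\cdot\omega$ works.

It follows that the function
$$f(u)=\bigl(o(u),\ \operatorname{otp}\{\xi:u(\xi)\text{ has depth }o(u)\}\bigr)$$
takes at most $\lambda$ values. If $u\subsetneq v$, then $v$ has a position of depth $o(v)$ in $[|u|,|v|)$, and so $f(u)\ne f(v)$.

Colour $(s,t)\in X^2$ by the finite sequence
$$\bigl\langle(f(s\restriction\xi),\ \operatorname{idx}_\xi\partial s(\xi),\ \operatorname{idx}_\xi\partial t(\xi)):\xi\in D(s,t)\bigr\rangle,$$
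listed in increasing order of $\xi$ and indexed by natural numbers. There are at most $\lambda$ colours. We show that each colour class is a chain.

Let $(s,t)$ and $(s',t')$ have the same colour. We may assume $s\ne s'$ and $t\ne t'$. Let $\Delta$ be the first position where $s$ differs from $s'$ or $t$ differs from $t'$. Since $X$ is an antichain, $\Delta$ is below all four lengths.

Suppose $\Delta$ is the $n$th element of $D(s,t)$, and let $\xi'$ be the $n$th element of $D(s',t')$. Then
$$f(s'\restriction\xi')=f(s\restriction\Delta)=f(s'\restriction\Delta),$$
so $\xi'=\Delta$. Equality of the colours now gives $s(\Delta)=s'(\Delta)$ and $t(\Delta)=t'(\Delta)$, a contradiction.

By symmetry, $\Delta$ lies in neither $D(s,t)$ nor $D(s',t')$. With $k=o(t\restriction\Delta)-o(s\restriction\Delta)$, we therefore have $t(\Delta)=\sigma^ks(\Delta)$ and $t'(\Delta)=\sigma^ks'(\Delta)$. So both pairs split at $\Delta$, and $s<_As'$ iff $t<_At'$. ∎

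### 5.3. Choosing the parameters

It remains to exclude $\lambda$-ranks. For each $\delta$ and $i<\lambda$, fix an enumeration of $W(\delta,i)^2$ in type $\theta$, allowing repetitions. By recursion on $m<\omega$, we define ordinals $N_m(e)<\lambda$ for all steps $e$, and the trees $T^{(m,a)}$ for $a<\theta$.

Put $N_0(e)=\nu(e)$. Given $N_m$, build $T^{(m,a)}$ as follows. For a step $e$ with gap $(\gamma,\delta)$, let $i_e=N_m(e)$, and let $(\varepsilon_e,c_e)$ be the $a$th member of $W(\delta,N_m(e))^2$.

For a step $e=C_\beta\cap(\delta+1)$, put $D^p_e=D(b^p_\beta\restriction\delta,\,b^p_\delta)$, computed in $T^p$. This does not depend on the choice of $\beta$. Let $Q_m(e)$ be the closure in $\delta+1$ of $\bigcup_{a<\theta}D_e^{(m,a)}$. It has size at most $\theta$. Choose $N_{m+1}(e)<\lambda$ greater than all of the following:

- $N_m(e)$;
- $\rho(\xi,\delta)$, for $\xi\in Q_m(e)$;
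- $\operatorname{idx}_\xi\partial b^p_\beta(\xi)$, computed in $T^p$, for $p=(m,a)$ with $a<\theta$ and $\xi\in D^p_e$.

Finally, put $N(e)=\sup_mN_m(e)<\lambda$.

**Lemma 5.3.** Some $T^p$ has no $\lambda$-rank.

*Proof.* Suppose that each $T^p$ has a $\lambda$-rank $r_p$.

*The function to be guessed.* For $y\in T^p_{\varepsilon+1}$ and $i<\lambda$, let $U(p,y,i)$ be the set of $y'\in T^p_{\varepsilon+1}$ such that
$$D(y,y')\subseteq W(\varepsilon,i)\quad\text{and}\quad\operatorname{idx}_\xi\partial y'(\xi)\le i\ \text{ for all }\xi\in D(y,y').$$
By (D1), this set has size at most $\theta$.

Let $S=\{t:r_p(t)\le i\}$. By Lemmas 2.1 and 5.1, the union of the sets $S^{y',k}$ from (1), for $y'\in U(p,y,i)$ and $k<\omega$, is thin. So some extension of $y^\frown z$ lies outside it. This gives a segment $w$ at $\varepsilon+1$, beginning with $z$, such that
$$r_p(y'^\frown\sigma^kw)>i\quad\text{for all }y'\in U(p,y,i)\text{ and }k<\omega.\tag{5}$$
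Put $g(p,y,i)=y^\frown\sigma w$.

Let $G$ be the set of limit $c$ such that $\Omega_c$ is the restriction of $g$ to triples with $|y|<c$, and all its values have length less than $c$. This set is stationary. Choose $G'\subseteq G$ of size $\lambda$ on which $\nu(C_c\cup\{c\})$ has a constant value $\nu^*$, and fix $\alpha>\sup G'$. The sets $W(\alpha,i)$ have size at most $\theta$, so there is $c\in G'$ with
$$\rho(c,\alpha)>\nu^*\quad\text{and}\quad\rho(c,\alpha)>r_p(b^p_\alpha)\ \text{ for all }p.\tag{6}$$

*Choosing a step.* Walk from $\alpha$ to $c$: put $\beta_0=\alpha$ and $\beta_l=\min(C_{\beta_{l-1}}\setminus c)$, stopping at $\beta_n=c$. For $1\le l\le n$, let $e_l=C_{\beta_{l-1}}\cap(\beta_l+1)$. Each $e_l$ is a step whose gap begins below $c$, with one possible exception: it may be that $l=n$ and $c\in\operatorname{acc}(C_{\beta_{n-1}})$. In that case $e_n=C_c\cup\{c\}$, so $\rho(c,\beta_{n-1})\le\nu^*$.

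Call $l$ *small* if $e_l$ is a step and $N(e_l)\le\rho(c,\beta_l)$. For small $l$, subadditivity gives
$$\rho(c,\beta_{l-1})\le\max(\rho(c,\beta_l),\nu(e_l))=\rho(c,\beta_l).$$
The index $n$ is not small, since $\rho(c,c)=0$. Let $j\ge1$ be the least index that is not small. Then
$$\nu^*<\rho(c,\beta_0)\le\dots\le\rho(c,\beta_{j-1}),$$
so $e=e_j$ is a step. Let $(\gamma,\delta)$ be its gap, so that $\delta=\beta_j$, and put $\beta=\beta_{j-1}$.

Since $j$ is not small, $\rho(c,\delta)<N(e)$. Choose $m$ with $i:=N_m(e)\ge\rho(c,\delta)$. As $i\ge\nu(e)$, subadditivity gives $\rho(c,\beta)\le i$. Hence
$$\rho(c,\alpha)\le i,\qquad N_{m+1}(e_l)<\rho(c,\beta_l)\le i\quad(1\le l<j).\tag{7}$$

*Choosing a tree.* Put
$$F=\{\gamma\}\cup\bigcup_{1\le l<j}(Q_m(e_l)\cap c).$$
For $1\le l<j$ and $\xi\in Q_m(e_l)$, (7) gives $\rho(\xi,\beta_l)<\rho(c,\beta_l)\le i$. In particular, $c$ lies in none of these closed sets. So $F$ has a maximum $\varepsilon<c$.

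The same inequalities, together with $\rho(\gamma,\delta)\le\nu(e)\le i$ and $\rho(c,\delta)\le i$, give $F\subseteq W(c,i)$ by subadditivity. It follows that $F\subseteq W(\varepsilon,i)$ and $\varepsilon,c\in W(\delta,i)$. Choose $a$ such that $(\varepsilon,c)$ is the $a$th member of $W(\delta,i)^2$. From now on work in $T^p$, where $p=(m,a)$.

*The contradiction.* Suppose $\xi\in D(b_\alpha,b_\beta)\cap c$. There is a least $l$ with $1\le l<j$ and $\xi\in D(b_{\beta_{l-1}},b_{\beta_l})=D^p_{e_l}$. Hence $\xi\in F$, and
$$\operatorname{idx}_\xi\partial b_\alpha(\xi)=\operatorname{idx}_\xi\partial b_{\beta_{l-1}}(\xi)\le N_{m+1}(e_l)\le i.$$
Put $y=b_\beta\restriction(\varepsilon+1)$ and $y'=b_\alpha\restriction(\varepsilon+1)$. We have shown that $y'\in U(p,y,i)$, and that $D(b_\alpha,b_\beta)$ misses $[\varepsilon+1,c)$.

At the step $e$, clause 1 of the construction applied $(\Omega_c,i)$ to $y$. Since $c\in G$, the node $b_\beta$ extends $g(p,y,i)=y^\frown\sigma w$, which has length less than $c$. By (D2), $b_\alpha$ extends $y'^\frown\sigma^kw$ for some $k\in\mathbb Z$. The first letter of $w$ has depth $0$, so $k\ge0$. Now (5) and (7) give
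$$r_p(b_\alpha)>i\ge\rho(c,\alpha),$$
contrary to (6). ∎

By Lemmas 5.1–5.3, some $T^p$ satisfies (Rank), (Hit) and (Pred), and all its orders $L_A$ are Countryman. Proposition 2.4 completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

If a regular $\kappa>\aleph_1$ is not weakly compact in $L$, then $\square(\kappa)$ holds [14]. Together with Theorem B, this proves the first assertion of Theorem D and the lower bound on consistency strength.

For the upper bound we use a theorem of Ishiu and Moore [7], also stated in [8, §2]. Let $J$ be a linear order, $\chi$ a sufficiently large regular cardinal, and $M\prec H_\chi$ countable with $J\in M$. Say that $M$ *captures* $J$ if for every $x\in J$ there is an initial segment $I\in M$ of $J$ with
$$I\cap M=\{y\in J\cap M:y<x\}.$$
In these terms their theorem says the following. If $J$ is σ-scattered, then every such $M$ captures $J$. If $J$ is not σ-scattered, then stationarily many such $M$ fail to capture it.

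**Lemma 6.1.** A σ-closed forcing preserves the property of being non-σ-scattered.

*Proof.* Restricting below a condition, suppose that $\mathbb P$ is σ-closed and forces $J$ to be σ-scattered. Let $M\prec H_\chi$ be countable with $\mathbb P,J\in M$. It suffices to show that $M$ captures $J$. Fix $x\in J$, and let $G_0\times G_1\subseteq M$ be generic over $M$ for $\mathbb P\times\mathbb P$.

Each $G_i$ has a lower bound. If $H$ is generic over $V$ and contains this bound, then $M[H]\cap J=M\cap J$, and $M[H]$ captures $J$ in $V[H]$. So there is a name $\dot I_i\in M$ for an initial segment of $J$ such that, for all $y\in J\cap M$,
$$y<x\iff\text{some member of }G_i\text{ forces }y\in\dot I_i.$$

By elementarity, no pair in $G_0\times G_1$ decides "$y\in\dot I_0$" and "$y\in\dot I_1$" in opposite ways for any $y\in J$. By genericity, some $(q_0,q_1)\in G_0\times G_1$ has no extension that does so. Then $q_0$ decides "$y\in\dot I_0$" for every $y\in J$. Otherwise we could extend $q_1$ to decide "$y\in\dot I_1$", and then extend $q_0$ to disagree.

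The set $I=\{y:q_0\Vdash y\in\dot I_0\}$ belongs to $M$ and is the required initial segment. ∎

Now assume GCH, let $\kappa$ be weakly compact, and force with $\operatorname{Col}(\omega_1,{<}\kappa)$. The extension satisfies GCH and $\kappa=\aleph_2$.

Suppose $q$ forces that $\dot J$ is a non-σ-scattered order on $\kappa$. We may take $\dot J\subseteq V_\kappa$. The forcing adds no countable sets of ordinals, so the assertion about $q$ can be expressed as follows:

> For every name contained in $V_\kappa$ for a map $\kappa\to\omega$, densely many conditions below $q$ force some specified countable set to be a monochromatic copy of $\mathbb Q$ in $\dot J$.

This is a $\Pi^1_1$ statement over $V_\kappa$, with the forcing and $\dot J$ as predicates. It reflects to an inaccessible $\alpha<\kappa$ such that $q\in V_\alpha$ and $\dot J\cap V_\alpha$ is a $\operatorname{Col}(\omega_1,{<}\alpha)$-name for $J\restriction\alpha$.

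Thus $J\restriction\alpha$ is non-σ-scattered in the intermediate extension by $\operatorname{Col}(\omega_1,{<}\alpha)$. The remaining forcing is σ-closed, so by Lemma 6.1 it stays non-σ-scattered. It has size $\aleph_1$, so $J$ does not embed into it. Hence the extension contains no minimal non-σ-scattered order of size $\aleph_2$. ∎

## References

1. A. M. Brodsky and A. Rinot, *A microscopic approach to Souslin-tree constructions, Part I*, Ann. Pure Appl. Logic 168 (2017).
2. A. M. Brodsky and A. Rinot, *Distributive Aronszajn trees*, Fund. Math. 245 (2019).
3. A. M. Brodsky, A. Rinot and S. Yadai, *Proxy principles in combinatorial set theory*, arXiv:2403.14815.
4. J. Cummings, T. Eisworth and J. T. Moore, *On minimal non-σ-scattered linear orders*, arXiv:2304.03389.
5. E. M. Gold, *Language identification in the limit*, Information and Control 10 (1967).
6. C. S. Hardin and A. D. Taylor, *A peculiar connection between the axiom of choice and predicting the future*, Amer. Math. Monthly 115 (2008).
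7. T. Ishiu and J. T. Moore, *Minimality of non-σ-scattered orders*, Fund. Math. 205 (2009).
8. H. Lamei Ramandi and J. T. Moore, *There may be no minimal non σ-scattered linear orders*, arXiv:1707.05661.
9. A. Rinot, *The Ostaszewski square, and homogeneous Souslin trees*, Israel J. Math. 199 (2014).
10. A. Rinot, *Higher Souslin trees and the GCH, revisited*, Adv. Math. 311 (2017).
11. A. Rinot, *On the ideal $J[\kappa]$*, Ann. Pure Appl. Logic 173 (2022).
12. R. Shalev, *More minimal non-σ-scattered linear orders*, arXiv:2312.17062.
13. S. Shelah, *Diamonds*, Proc. Amer. Math. Soc. 138 (2010).
14. S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987).
15. S. Todorčević, *Walks on Ordinals and Their Characteristics*, Progress in Mathematics 263, Birkhäuser, 2007.
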